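\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\one}{{\bf 1}}
\newcommand{\bbr}{{\mathbb R}}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\begin{document}

\title[Truncated heavy tails: a short proof]{Truncated heavy tails in
one double integral: a short proof of the Chakrabarty--Samorodnitsky
Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chakrabarty and Samorodnitsky
that sums of random vectors with truncated power tails are
asymptotically stable if the truncation is soft, and asymptotically
Gaussian if it is hard. For the hard regime we write a truncated
vector as an integral of exceedance indicators, and obtain its variance
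from one application of dominated convergence. The proof needs no
estimate of the truncated mean, treats all tail exponents in $(0,2)$
alike, and uses neither Karamata's theorem nor Lindeberg's.
\end{abstract}

\keywords{heavy tails, truncation, regular variation, Central Limit
Theorem, Hoeffding's identity}

\maketitle

\section{Introduction}\label{sec:intro}

Data that follow a power law over several orders of magnitude often
cease to do so at the top of their range. This has led to the use of
truncated Pareto laws in statistics (\cite{aban}) and of truncated
L\'evy flights in physics (\cite{mantegna}). \cite{cs} investigated how
much of a heavy tail survives truncation. Their main result is a
dichotomy for partial sums: the limit is stable if the truncation level
is unlikely to be reached, and Gaussian if it is reached many times.
The first half is immediate. The second concerns summands that are
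nearly bounded, so it ought to come down to finding a variance.
{\bf Can this variance be found in a single step, for all tail
exponents at once?} We show that it can.

Here is the setting. Let $H_1,H_2,\ldots$ be i.i.d.\ random vectors in
$\bbr^d$, and write
$$
Z_j=\|H_j\|,\qquad \Theta_j=H_j/\|H_j\|,\qquad T(x)=P(Z_1>x)\,,
$$
with $\Theta_j=0$ if $H_j=0$. We assume that $H_1$ is regularly varying
with tail exponent $\alpha\in(0,2)$. In polar coordinates (see Theorem
6.1 in \cite{resnick}) this means that $T$ is positive and that, as
$x\to\infty$,
\begin{equation}\label{e:rv}
\frac{T(tx)}{T(x)}\to t^{-\alpha}\ \text{ for all } t>0,
\qquad
P\bigl(\Theta_1\in\cdot\mid Z_1>x\bigr)\Longrightarrow\tilde\Gamma\,,
\end{equation}
where $\tilde\Gamma$ is a probability measure on the unit sphere $S$.
It is classical that \eqref{e:rv} holds if and only if
\begin{equation}\label{e:stable}
b_n^{-1}\sum_{j=1}^nH_j-c_n\Longrightarrow\rho
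\end{equation}
for some $b_n>0$, $c_n\in\bbr^d$ and a nondegenerate $\alpha$-stable law
$\rho$, and that $\tilde\Gamma$ is then the spectral measure of $\rho$,
normalized to have mass one; see \cite{rvaceva} and Corollary 6.20(b)
in \cite{araujo}. This description of the hypothesis is also the
starting point of \cite{cs}.

Let $R_1,R_2,\ldots$ be i.i.d.\ nonnegative random variables,
independent of $(H_j)$, and let $M_n\to\infty$ be positive truncation
levels. A vector longer than $M_n$ keeps its direction and is given the
length $M_n+R_j$. The observations and their sum are therefore
\begin{equation}\label{e:model}
X_{nj}=\Theta_j\min(Z_j,M_n)+\Theta_jR_j\one(Z_j>M_n),
\qquad S_n=\sum_{j=1}^nX_{nj}\,.
\end{equation}
We call the second term of $X_{nj}$ the overshoot. With $p_n=T(M_n)$,
the truncation is said to be
$$
\text{soft if }\ np_n\to0\,,\qquad\text{hard if }\ np_n\to\infty\,.
$$

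In Section \ref{sec:CLT} we prove both halves of the dichotomy, which
are Theorems 2.1 and 2.2 of \cite{cs}. The argument for the hard regime
rests on the identity
$$
\min(z,M)=M\int_0^1\one(z>tM)\,dt\,.
$$
It turns the variance of a truncated observation into a double integral
of covariances of rare events. At any fixed point of the domain of
integration, the product of the two means is of order $p_n^2$, while the
mean of the product is of order $p_n$. The centering thus disappears in
the limit with no separate estimate, and \eqref{e:rv} gives what is
left. The only tools are Fubini's theorem, dominated convergence,
Taylor's formula and L\'evy's continuity theorem.

We close the introduction with a comparison to earlier work. The
original proof treats the second moment and the mean separately. It
finds truncated second moments, weighted by a function of the direction,
from a tail integral and Karamata's theorem, and adds the contribution
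of the vectors longer than $M_n$. It then shows that the mean is
negligible, by one argument for $\alpha\le1$ (with Karamata's theorem
again) and another for $\alpha>1$, and finally checks the Lindeberg
condition. Section 2.1 of \cite{barbe} follows the same plan for
weighted univariate sums from which the large values are deleted, with
three cases for the mean. The extension to Banach spaces in
\cite{chakrabarty} relies on the original argument for its
one-dimensional projections. \cite{paulauskas} studies linear processes
with tapered Pareto innovations, whose moments are explicit, and uses
Lyapunov's condition.

The devices we use are old, and only their arrangement into a proof of
this theorem is offered as new. Writing a covariance as a double
integral of covariances of indicators is due to \cite{hoeffding}. In
quantile form, such integrals are central to the work on trimmed sums of
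\cite{chm86} and \cite{chm88}. Lemma \ref{l:potter} below is a one-sided
form of the bound of \cite{potter}, and combining such a bound with
dominated convergence is a standard route to Karamata's theorem itself.
The third moment argument for normality is Lyapunov's. Splitting off the
overshoot is done, for the regime between soft and hard, in Remark 1 of
\cite{cs}.

\section{The Central Limit Theorem in the two regimes}\label{sec:CLT}

\subsection{Soft truncation regime: the stable limit survives}

This half cannot be shortened. We include it, with the argument of
\cite{cs}, to have the whole dichotomy in one place.

\begin{theorem}\label{t:soft}
If the truncation is soft, then $b_n^{-1}S_n-c_n\Longrightarrow\rho$,
with $b_n$, $c_n$ and $\rho$ as in \eqref{e:stable}.
\end{theorem}

\begin{proof}
The sums $S_n$ and $H_1+\ldots+H_n$ agree unless $Z_j>M_n$ for some
$j\le n$. This has probability at most $np_n\to0$.
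\end{proof}

\subsection{Hard truncation regime: the variance is one double integral}

\begin{theorem}\label{t:hard}
Suppose that the truncation is hard and that $ER_1^2<\infty$. Put
$B_n=M_n\sqrt{np_n}$. Then
$$
B_n^{-1}(S_n-ES_n)\Longrightarrow\eta\,,
$$
where $\eta$ is the centered Gaussian law on $\bbr^d$ with covariances
$$
\frac{2}{2-\alpha}\int_Ss_is_j\,\tilde\Gamma(ds),\qquad i,j=1,\ldots,d\,.
$$
\end{theorem}

The following lemma supplies a dominating function.

\begin{lemma}\label{l:potter}
Let $\alpha<\beta<2$. There is $C<\infty$ such that
$T(tx)\le Ct^{-\beta}T(x)$ for all $x>0$ and $0<t\le1$.
\end{lemma}

\begin{proof}
By \eqref{e:rv} there is $y_0>0$ such that $T(2y)\ge2^{-\beta}T(y)$
whenever $y\ge y_0$. Take $y=\max(tx,y_0)$ and the integer $k\ge0$ with
$1/t\le2^k<2/t$. Then $x\le 2^ky$, so
$$
T(x)\ge T(2^ky)\ge2^{-k\beta}T(y)\ge(t/2)^\beta\,T(y_0)\,T(tx)\,.
$$
The last step holds because $T(y)$ is one of the two probabilities
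$T(y_0)$ and $T(tx)$, hence at least their product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hard}]
Fix $\theta\in\bbr^d$. Put $U_j=\langle\theta,\Theta_j\rangle$, which is
bounded in absolute value by a constant $K$, and let
$v=\int_S\langle\theta,s\rangle^2\,\tilde\Gamma(ds)$. Leaving the
overshoot aside for the moment, consider
$$
Y_{nj}:=U_j\min(Z_j/M_n,1)=\int_0^1U_j\one(Z_j>tM_n)\,dt\,.
$$
By Fubini's theorem and the symmetry of covariance,
\begin{equation}\label{e:double}
\Var(Y_{n1})=2\int_0^1\!\!\int_0^t
\Bigl[E(U_1^2;Z_1>tM_n)-m_n(t)\,m_n(u)\Bigr]\,du\,dt\,,
\end{equation}
where $m_n(t)=E(U_1;Z_1>tM_n)$, so that $|m_n(t)|\le KT(tM_n)$.

Divide the integrand by $p_n$, and fix $0<u\le t\le1$. By \eqref{e:rv}
the first term tends to $vt^{-\alpha}$. The second tends to $0$, since
$m_n(t)/p_n$ is bounded and $m_n(u)\to0$. Each of the two is at most
$K^2T(tM_n)/p_n\le K^2Ct^{-\beta}$ in absolute value, by Lemma
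\ref{l:potter}, and $t^{-\beta}$ is integrable over the triangle
because $\beta<2$. Dominated convergence gives
\begin{equation}\label{e:var}
\frac{\Var(Y_{n1})}{p_n}\longrightarrow
2v\int_0^1t^{1-\alpha}\,dt=\frac{2v}{2-\alpha}=:\sigma^2 .
\end{equation}

Now let $\xi_{nj}=(Y_{nj}-EY_{nj})/\sqrt{np_n}$. By \eqref{e:var},
$nE\xi_{n1}^2\to\sigma^2$. The truncation is hard, so
$|\xi_{n1}|\le2K/\sqrt{np_n}\to0$, and therefore
$nE|\xi_{n1}|^3\to0$. From $|e^{ix}-1-ix+x^2/2|\le|x|^3/6$ we obtain
\begin{equation}\label{e:chf}
E\exp\Bigl(i\sum_{j=1}^n\xi_{nj}\Bigr)
=\Bigl(1-\frac{\sigma^2+o(1)}{2n}\Bigr)^n
\longrightarrow e^{-\sigma^2/2}.
\end{equation}

It remains to restore the overshoot. By \eqref{e:model},
$B_n^{-1}\langle\theta,S_n-ES_n\rangle$ differs from $\sum_j\xi_{nj}$ by
the centered sum $D_n$ of the $n$ i.i.d.\ terms
$B_n^{-1}U_jR_j\one(Z_j>M_n)$, and
\begin{equation}\label{e:overshoot}
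ED_n^2\le\frac{nK^2E(R_1^2;Z_1>M_n)}{B_n^2}
=\frac{K^2ER_1^2}{M_n^2}\longrightarrow0\,.
\end{equation}
Adding $D_n$ to the sum in \eqref{e:chf} changes the left hand side by
at most $E|D_n|\to0$. Thus the characteristic function of
$B_n^{-1}(S_n-ES_n)$ at $\theta$ converges to
$e^{-\sigma^2/2}=\hat\eta(\theta)$, and L\'evy's continuity theorem
completes the proof.
\end{proof}

\begin{remark}
The condition $M_n\to\infty$ is not an added restriction. It is implicit
in \cite{cs}, whose proof uses it, and it is stated in
\cite{chakrabarty}. Without it Theorem \ref{t:hard} is false. Take
$d=1$, $H_1$ symmetric with $T(x)=x^{-\alpha}$ for $x\ge1$, $M_n=1$ and
$R_1=0$. Then $S_n$ is a simple random walk and $B_n=\sqrt n$, so the
limiting variance is $1$ rather than $2/(2-\alpha)$.
\end{remark}

\begin{remark}
The variables $R_j$ enter the proof only through \eqref{e:overshoot}.
They may therefore depend on $n$ and on $H_j$: it is enough that the
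pairs $(H_j,R_{nj})$, $j\le n$, be i.i.d.\ for each $n$, with
$$
E\bigl(R_{n1}^2\mid Z_1>M_n\bigr)=o(M_n^2)\,.
$$
This covers the signed powers $|X_{nj}|^{A/2}\,{\rm sign}(X_{nj})$,
where $d=1$ and $A>\alpha$, which \cite{cs} use to test for hard
truncation and for which they have to revisit their proof. These powers
form an array of the type \eqref{e:model} with tail exponent
$2\alpha/A$, level $M_n^{A/2}$ and
$R_{nj}=(M_n+R_j)^{A/2}-M_n^{A/2}$. If $ER_1^A<\infty$, then
$$
M_n^{-A}ER_{n1}^2=E\bigl((1+R_1/M_n)^{A/2}-1\bigr)^2\longrightarrow0
$$
by dominated convergence, and the theorem applies as it stands.
\end{remark}

\end{document}
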